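# Approximating the Gromov-Hausdorff Distance for General Metrics

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study how the time needed to approximate the Gromov-Hausdorff (GH) distance depends on the approximation ratio. For arbitrary metric spaces with $n$ points and every $g\ge 1$, we give a deterministic $g$-approximation algorithm with running time $\exp(\tilde O(1+n/\sqrt g))$. For metric trees with $n$ nodes we obtain an $O(g)$-approximation in time $n^{O(1+n/g)}$. If Ring-LWE is exponentially hard, both exponents are optimal for every polynomial ratio. We also prove that, when correspondences are restricted to bijections, approximation within $n^{1/2+\varepsilon}$ is in coAM.

## 1 Introduction

The Gromov-Hausdorff distance measures how far two metric spaces are from being isometric. It is a standard model for comparing shapes and hierarchical clusterings. For spaces with $n$ points, exhaustive search computes it in time $n^{O(n)}$.

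Little is known between exhaustive search and algorithms for special spaces. Any finite approximation ratio decides graph isomorphism, which led Agarwal, Fox, Nath, Sidiropoulos and Wang [1] to study trees. Graph isomorphism has since been solved in quasipolynomial time [5]. It is therefore reasonable to return to general spaces and ask how much time each approximation ratio costs.

**Related work.** Agarwal et al. [1] showed that approximating the GH distance between metric trees within a factor less than 3 is NP-hard. They gave a polynomial-time $O(n)$-approximation, which improves to $O(\sqrt n)$ for unit-length edges, and asked to close the gap. Schmiedl [26] and Breitung, Gervens and Pörzgen [9] proved constant-factor hardness for finite spaces and unweighted graphs.

There are parameterized algorithms for trees [15] and ultrametrics [24], and constant-factor approximations on the line [23] and in the plane [22]. Hall and Papadimitriou [19] studied the version restricted to bijections. Approximation schemes for graph edit distance [2, 13] bound an average error, so they do not control the worst pair of points. We know of no published algorithm for general metrics that beats exhaustive search and has a ratio depending only on $n$.

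**Our results.** Our main result (Theorem 5.5) is a deterministic $g$-approximation algorithm for the GH distance between any two spaces with at most $n$ points. Its running time is

$$\exp\Big(O\big(n\log^{3/2}n/\sqrt g\,\big)+\log^{O(1)}n\Big).$$

Thus the ratio $\log^5 n$ takes time $2^{o(n)}$, and the ratio $n^\theta$, for $0<\theta<2$, takes time $2^{\tilde O(n^{1-\theta/2})}$. For metric trees and $0<\theta<1$, the exponent improves to $1-\theta$ (Theorem 5.6).

In Section 3 we show that neither exponent can be lowered, for any $\theta$, if Ring-LWE is exponentially hard. The algorithms are unconditional, but their optimality rests on this assumption. Section 6 gives a reason for using such an assumption. For bijections, ratios above $n^{1/2+\varepsilon}$ are not NP-hard unless the polynomial hierarchy collapses.

The algorithm first replaces correspondences by bijections (Section 4). It then rounds distances to a grid of width about $g$ and tests for isomorphism (Section 5). Rounding can fail on pairs whose distance is close to a grid line. A random grid leaves about $n^2/g$ such pairs, too many to guess. We show that, up to error $O(g)$, every distance matrix is block-constant outside $\tilde O(n\sqrt g)$ entries, for blocks that can be recognized from $\tilde O(n/\sqrt g)$ anchor points. Keeping the grid lines away from the block constants leaves only $\tilde O(n/\sqrt g)$ pairs to guess.

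We use several classical tools: Babai's distinguishing sets [4], ball growing [3], grid shifting [20], and the stability of single linkage [11]. The hardness gadgets draw on Cai, Fürer and Immerman [10] and on the grouped leaves of [1].

## 2 Preliminaries

All inputs are rational. Running times omit factors polynomial in the input length, and $\tilde O$ hides powers of $\log n$.

**Metric spaces and the Gromov-Hausdorff distance.** A *correspondence* between $(X,d_X)$ and $(Y,d_Y)$ is a set $\mathcal C\subseteq X\times Y$ that projects onto both factors. If $(x,y)\in\mathcal C$, we call $x$ and $y$ *partners*. Put

$$\mathrm{Dist}(\mathcal C)=\sup_{(x,y),(x',y')\in\mathcal C}|d_X(x,x')-d_Y(y,y')|,\qquad d_{GH}(X,Y)=\tfrac12\inf_{\mathcal C}\mathrm{Dist}(\mathcal C).$$

A $g$-approximation of a distance is a number between that distance and $g$ times it.

**The bijective distance.** Let $A$ and $B$ be real symmetric matrices with index sets $U$ and $V$ of equal size. The distortion of a bijection $\sigma:U\to V$ is $\max_{u,w}|A(u,w)-B(\sigma u,\sigma w)|$. The *bijective distance* $d_{\rm bij}(A,B)$ is the least distortion of a bijection.

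**Theorem 2.1** (Babai [5]). *Graph isomorphism on $n$ vertices can be decided in time $\exp(\log^{O(1)}n)$.*

By standard reductions, the same time suffices to find an isomorphism between structures with colored vertices and colored ordered pairs.

**Merge trees and the interleaving distance.** A metric tree includes the interior points of its edges. A *merge tree* $M$ is a finite rooted tree with a height function that increases toward the root, together with an infinite edge above the root. Let $M(h)$ be its set of points at height $h$.

Maps $\alpha:M_1\to M_2$ and $\beta:M_2\to M_1$ are *$\varepsilon$-compatible* if they raise heights by exactly $\varepsilon$, preserve ancestry, and both compositions send each point to an ancestor. The *interleaving distance* $d_I$ is the least such $\varepsilon$ [25].

**Theorem 2.2** (Agarwal et al. [1]). *(i) For a node $u$ of a metric tree $T$, let $T^u$ be the merge tree of $-d(u,\cdot)$. Then $\Delta=\min_{u,v}d_I(T_1^u,T_2^v)$ satisfies $\frac12d_{GH}(T_1,T_2)\le\Delta\le14\,d_{GH}(T_1,T_2)$.*

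*(ii) For merge trees with $n$ nodes, $d_I$ lies in a set of $O(n^2)$ values that can be computed in polynomial time.*

## 3 Hardness of Approximation

We first recall Ring-LWE [21]. Let $N$ be a power of two, let $q\equiv1\pmod{2N}$ be prime, and let $R_q=\mathbb Z_q[x]/(x^N+1)$. Let $\chi$ be a distribution on $R_q$ whose coefficients lie in $[-\beta,\beta]$ with probability $1-o(1)$, where $\beta\geq1$ is an integer. The task is to distinguish

$$(a_1,\ a_2,\ a_1s+e_1,\ a_2s+e_2),$$

with $a_1,a_2$ uniform and $s,e_1,e_2$ drawn from $\chi$, from a uniform element of $R_q^4$.

**Hypothesis.** *For every $c>0$ there are such parameters, with $(\beta N^c)^2\le q\le N^{O(1)}$, for which no algorithm running in time $2^{N^{1-\varepsilon}}$, for a constant $\varepsilon>0$, has advantage $1/2$ for all large $N$.*

For Gaussian errors of polynomial width, the best known attacks take time $2^{\Theta(N)}$. See [7] for the corresponding assumption on LWE.

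A *short system* of size $m$ has at most $m$ variables and at most $m$ equations. Equation $e$ has the form $\sum_{j\in J_e}\pm z_j=b_e$, where $1\le|J_e|\le6$ and $b_e\in\{0,1\}$. Every variable occurs in some equation. Given an integer $G\geq2$, the system is a *yes* instance if it has a 0/1 solution. It is a *no* instance if it has no integer solution with $\|z\|_\infty\le G$.

**Lemma 3.1.** *Let $G=\lceil N^c\rceil$. In polynomial time, an element of $R_q^4$ can be converted to a short system of size $O(N\log^3N)$. With probability $1-o(1)$, a Ring-LWE sample gives a yes instance and a uniform element gives a no instance.*

*Proof.* Write each coefficient of $s,e_1,e_2$ as $-\beta+\sum_{j<k}2^jz_j$, where $k=\lceil\log_2(2\beta+1)\rceil$. The number-theoretic transform computes $a_1s+e_1$ and $a_2s+e_2$ with $O(N\log N)$ gates, each forming a linear combination of two values modulo $q$. Introduce variables for the binary digits of every gate value, and require the outputs to equal the last two input components. This gives $O(N\log N)$ congruences $\sum c_jz_j\equiv b\pmod q$, each with $O(\log q)$ terms and with $0\le c_j,b<q$.

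Replace each congruence by $\sum c_jz_j=b+qh$, where $h$ is also written in binary. Each side is a sum of $O(\log q)$ numbers having $O(\log q)$ digits, and each digit is a variable or a constant. Add up each side with ripple-carry adders, and equate the digits of the two results. A full adder is the equation

$$x+y+c_{\rm in}-z-c_{\rm out}-c_{\rm out}=0.$$

Constants and repeated variables are replaced by new variables, using equations $z=0$, $z=1$ and $z-z'=0$. The total size is $O(N\log^3N)$.

A Ring-LWE sample with bounded errors gives a 0/1 solution. Conversely, summing the adder equations with powers of two as weights shows that every integer solution satisfies the congruences. A solution with $\|z\|_\infty\le G$ therefore gives $s,e_1,e_2$ with coefficients of absolute value at most $7\beta G$. There are at most $(15\beta G)^{3N}\le(30\sqrt q)^{3N}=o(q^{2N})$ such triples. Hence a uniform input has none with probability $1-o(1)$. ∎

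The next reduction represents a variable with only about $\sqrt G$ points. It uses pairs of points to encode a cycle of length about $G$.

**Lemma 3.2.** *From a short system of size $m$, one can construct in time $\mathrm{poly}(m,G)$ two metric spaces with $m\sqrt G\log^{O(1)}G$ points. Their GH distance is at most $1/2$ for a yes instance and greater than $G/2$ for a no instance.*

*Proof.* Let $p$ be the product of the first primes, stopping once $p\ge3\sqrt G$. Form $p'$ from the next primes in the same way. By Chebyshev's bound all these primes are $O(\log G)$, so $p,p'=O(\sqrt G\log G)$. The number $Q=pp'$ is squarefree and at least $9G$.

The spaces $X$ and $Y$ consist of the following classes of points.

- For each variable $j$, both spaces have classes $P_j=\mathbb Z_p$ and $P'_j=\mathbb Z_{p'}$.
- For each equation $e$ and prime $\ell\mid Q$, there is a class $E_{e,\ell}\subseteq\mathbb Z_\ell^{J_e}$. In $X$ it consists of the solutions of $\sum\pm y_j=0$. In $Y$ it consists of the solutions of $\sum\pm y_j=b_e$.

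Each class $E_{e,\ell}$ has at most $\ell^5$ points, which gives the size bound.

We define a symmetric weight $w$ on pairs of points. For $u\in P_j$ and $u'\in P'_j$, it is the least $|t|$ with $t\equiv u\pmod p$ and $t\equiv u'\pmod{p'}$. Next let $y\in E_{e,\ell}$ and $j\in J_e$, and let $u$ belong to whichever of $P_j,P'_j$ has modulus divisible by $\ell$. Put $w(y,u)=Q$ if $u\equiv y_j\pmod\ell$. All other weights are zero.

Number the classes $1,\dots,K$, and let $\kappa(x)$ be the number of the class of $x$. For $x\ne x'$ set

$$d(x,x')=(4K+1)Q+2Q\big(\kappa(x)+\kappa(x')\big)+w(x,x').$$

All nonzero distances are within a factor 2 of each other, so $d$ is a metric.

Given a 0/1 solution $z$, translate $P_j$ and $P'_j$ by $z_j$, and translate $E_{e,\ell}$ by $(z_j)_{j\in J_e}$. This bijection from $X$ to $Y$ changes every weight by at most 1.

Conversely, suppose a correspondence has distortion at most $G$. Distinct points are more than $G$ apart, so it is a bijection $\sigma$. Put $\Delta(x)=\kappa(\sigma x)-\kappa(x)$. For $x\ne x'$ we have $2Q|\Delta(x)+\Delta(x')|\le Q+G<2Q$, so $\Delta(x)+\Delta(x')=0$. As there are at least three points, $\Delta=0$. Thus $\sigma$ preserves classes and changes weights by at most $G$.

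The zero elements of $P_j$ and $P'_j$ form a pair of weight zero. Their images are therefore the residues of a single integer $z_j$ with $|z_j|\le G$. The zero vector of $E_{e,\ell}$ has weight $Q$ to the zero element of the appropriate class of each $j\in J_e$. Its image $y$ must then satisfy $y_j\equiv z_j\pmod\ell$.

It follows that $\sum\pm z_j\equiv b_e$ modulo every prime factor of $Q$, and hence modulo $Q$. The two sides differ by at most $6G+1<Q$, so they are equal. The system is not a no instance. ∎

**Lemma 3.3.** *From a short system of size $m$, one can construct in time $\mathrm{poly}(m,G)$ two metric trees with $O(mG)$ nodes. Their GH distance is at most $2$ for a yes instance and at least $G/18$ for a no instance.*

*Proof.* Let $L=10G+1$. Assign distinct positive multiples $h_e$ and $h'_j$ of $10L$ to the equations and variables. Depth is measured from a root.

For each variable $j$ and each $\tau\in\{0,\dots,3L\}$, define a *bundle* $B(j,\tau)$. Its *phase* $\varphi$ is the point of $[0,L]$ nearest to $\tau-L$. It has a stem of length $\min\{\tau,L,3L-\tau\}$ starting at the root. From the end of the stem, separate edges lead to the following leaves:

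- a *tag* at depth $h'_j$;
- a leaf at depth $h_e+\varphi$ for each equation $e$ containing $+z_j$;
- a leaf at depth $h_e+L-\varphi$ for each equation $e$ containing $-z_j$.

Both trees contain every bundle. If $b_e=1$, attach to the root one more leaf, at depth $h_e$ in $T_1$ and at depth $h_e+L$ in $T_2$. The two trees have the same maximum depth $D$. Finally, attach to each root a *handle* of length $100D$, with tip $a_1$ in $T_1$ and $a_2$ in $T_2$. Below, "leaf" excludes these tips.

Let $z$ be a 0/1 solution. Match the handles, and match $B(j,\tau)$ with $B(j,\tau+z_j)$ whenever the latter exists, linearly on each edge. The unmatched bundles have stems of length zero, so all remaining leaves hang from the roots. The equations say exactly that these leaves can be matched with equal depths. Each edge length changes by at most 1, and a path meets at most four edges of bundles. The distortion is at most 4.

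Conversely, let a correspondence have distortion at most $\gamma=G/9$, and let $y$ be a partner of $a_1$. Take two tags of equal depth in $T_1$. Their partners are at least $100D-\gamma$ from $y$, and their distances from $y$ differ by at most $2\gamma$. If $y$ were not on the outer half of the handle, both partners would lie on the handle beyond $y$. They would then be within $2\gamma$ of each other, which is impossible. So $y$ is on the outer half. It has a point at distance at least $101D-\gamma$, and hence $d(y,a_2)\le\gamma$.

Adding $(a_1,a_2)$ to the correspondence gives distortion at most $2\gamma$. Hang the trees from $a_1$ and $a_2$. The lowest common ancestor of $x$ and $x'$ has depth

$$\tfrac12\big(d(a_i,x)+d(a_i,x')-d(x,x')\big)-100D.$$

This *meeting depth* is therefore preserved up to $3\gamma$.

Given a leaf $x$ of $T_1$, let $\Phi(x)$ be a leaf below one of its partners. Any partner of $\Phi(x)$ meets $x$ at depth at least $\mathrm{depth}(x)-6\gamma$. It thus lies on the edge ending at $x$, within $6\gamma$ of $x$. Consequently $\Phi$ is injective and changes depths and meeting depths by at most $9\gamma=G$. The trees have equally many leaves, so $\Phi$ is a bijection. It preserves the equation or variable associated with each leaf.

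Call a leaf of equation $e$ *high* if its depth exceeds $h_e+L/2$. The tree $T_2$ has $b_e$ more high leaves of $e$ than $T_1$. If $\Phi$ changes the status of a leaf, that leaf belongs to a bundle with $|\varphi-L/2|\le G$. The leaves of such a bundle meet at depth $L$, so their images lie in a single bundle. The tag shows that this bundle belongs to the same variable.

Let $z_j$ be the number of these bundles of $j$ whose phase crosses $L/2$ upward, minus the number whose phase crosses it downward. Then $|z_j|\le G$. Counting the change in the number of high leaves of $e$ gives $\sum\pm z_j=b_e$. The system is not a no instance. ∎

**Theorem 3.4.** *Assume the Hypothesis, and fix $\varepsilon>0$.*

*(i) For $0<\theta<2$, the GH distance between $n$-point metric spaces has no $n^\theta$-approximation in time $2^{n^{1-\theta/2-\varepsilon}}$.*

*(ii) For $0<\theta<1$, the GH distance between $n$-node metric trees has no $n^\theta$-approximation in time $2^{n^{1-\theta-\varepsilon}}$.*

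*Proof.* Put $a=1/2$ in (i) and $a=1$ in (ii). We may assume $\varepsilon<1-a\theta$. The lemmas give instances with $n\le N^{1+ac+o(1)}$ and gap $\Omega(N^c)$. Choose $c$ slightly larger than $\theta/(1-a\theta)$. Then $\theta(1+ac)<c$, so an $n^\theta$-approximation separates yes instances from no instances. Also $(1+ac)(1-a\theta-\varepsilon)<1$, so its running time contradicts the Hypothesis. ∎

## 4 Gromov-Hausdorff and Bijective Distances

A correspondence may give each point many partners, and there are exponentially many choices of multiplicities. We show that guessing the partners of a few points is enough to reduce to bijections.

Let $X$ and $Y$ have at most $n$ points each, and fix an integer $k\ge1$. A *$t$-component* of a metric space is a connected component of the graph that joins points at distance at most $t$. Let $c(t)$ count the $t$-components of $X$. By averaging, there is a $t\in\{0,2,\dots,2k-2\}$ with $c(t)-c(t+2)\le n/k$. Fix this $t$.

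Call a $t$-component of $X$ *good* if it is also a $(t+2)$-component and has at most $k$ points. Call it *bad* otherwise. In each bad component, choose a maximal subset whose pairwise distances exceed $4k^2$. Let $W$ be the union of these subsets.

**Lemma 4.1.** $|W|\le3n/k$.

*Proof.* A component with at most $k$ points has diameter at most $2k^2$, so it contributes at most one point. If it is bad, it merges with another component at threshold $t+2$. At most $2(c(t)-c(t+2))\le2n/k$ components do so.

In a larger component, each point has at least $k$ points within distance $tk\le2k^2$. These neighborhoods are disjoint for distinct chosen points of the component. Larger components thus contribute at most $n/k$ points. ∎

Let $U$ consist of the good components and the singletons $\{w\}$ for $w\in W$. Given a map $\psi:W\to Y$, let $V$ consist of the $(t+1)$-components of $Y$ that avoid $\psi(W)$, together with one copy of $\{\psi(w)\}$ for each $w\in W$. Let $A$ and $B_\psi$ be the matrices of minimum distances between the sets in $U$ and in $V$, respectively.

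**Lemma 4.2.** *Suppose $\mathrm{Dist}(\mathcal C)\le1$ and $(w,\psi(w))\in\mathcal C$ for all $w\in W$. Then $|U|=|V|$ and $d_{\rm bij}(A,B_\psi)\le1$.*

*Proof.* Following a chain of short steps shows that the partners of a $t$-component $P$ lie in a single $(t+1)$-component $Q$ of $Y$. Likewise, the partners of $Q$ lie in a single $(t+2)$-component of $X$.

If $P$ is good, the latter component is $P$. So $Q$ is exactly the set of partners of $P$, and $P$ is exactly the set of partners of $Q$. In particular, $Q$ avoids $\psi(W)$. If $P$ is bad, it meets $W$, so $Q$ meets $\psi(W)$. Every $(t+1)$-component of $Y$ arises from some $P$. The good components therefore correspond bijectively to the components in $V$.

Extend this bijection by $\{w\}\mapsto\{\psi(w)\}$. For each matched pair of sets, $\mathcal C$ restricts to a correspondence between them. Minimum distances thus change by at most 1. ∎

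**Theorem 4.3.** *Under the assumptions of Lemma 4.2, a bijection $\sigma:U\to V$ of distortion $\gamma$ gives, in polynomial time, a correspondence between $X$ and $Y$ of distortion at most $\gamma+30k^2$.*

*Proof.* Put $\rho=5k^2$. Every set in $U$ or $V$ has diameter at most $2k^2+1\le\rho$. Every point of $X$ is within $4k^2$ of a set in $U$. By passing to partners, every point of $Y$ is within $4k^2+1\le\rho$ of a set in $V$.

Relate $x$ to $y$ if, for some $P\in U$, the point $x$ is within $\rho$ of $P$ and $y$ is within $\rho$ of $\sigma P$. This is a correspondence. If $x$ and $x'$ are within $\rho$ of $P$ and $P'$, then

$$A(P,P')-2\rho\le d_X(x,x')\le A(P,P')+4\rho.$$

The same inequalities hold in $Y$, so the distortion is at most $\gamma+6\rho$. ∎

## 5 Computing the Distances

Let $A$ and $B$ be symmetric matrices with index sets $U$ and $V$ of equal size at most $n$, where $n\geq3$. Fix an integer $r\ge8\ln n$, and put $D=\sqrt{r\ln n}$. Assuming $d_{\rm bij}(A,B)\le1$, we will find a bijection of distortion at most $6r$. We first compute from $A$ a set of $O(nD/r)$ anchors. Once their images are known, the problem reduces to graph isomorphism.

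**Clustering the rows.** For $u,u'\in U$, define

$$\mathrm{Far}(u,u')=\{w\in U:|A(u,w)-A(u',w)|>r\}.$$

**Lemma 5.1.** *In polynomial time, one can compute sets $S_1,S_2\subseteq U$ of size $O(nD/r)$ and a partition of $U$ into clusters with the following properties.*

*(i) If $u,u'\notin S_2$ and $|A(u,s)-A(u',s)|\le2$ for all $s\in S_1$, then $u$ and $u'$ are in the same cluster.*

*(ii) If $u$ and $u'$ are in the same cluster, then $|\mathrm{Far}(u,u')|\le D$.*

*Proof.* Greedily choose $S_1$ to meet every set $\mathrm{Far}(u,u')$ with more than $D$ elements. There are at most $n^2$ such sets, and each step meets at least a $D/n$ fraction of those remaining. Hence $|S_1|=O(n\ln n/D)=O(nD/r)$.

Form a graph on $U$ by joining $u$ and $u'$ if their rows differ by at most 2 in every column of $S_1$. Put $J=\lfloor r/4\rfloor\ge\ln n$ and $\eta=2\ln n/J\le2$. Then $(1+\eta)^J\ge n$.

Pick a vertex of the remaining graph, and let $N_j$ be the ball of radius $j$ around it in that graph. Some $j<J$ satisfies $|N_{j+1}|\le(1+\eta)|N_j|$. Make $N_j$ a cluster, put $N_{j+1}\setminus N_j$ into $S_2$, and delete $N_{j+1}$. Repeat until no vertex remains. Finally, make each element of $S_2$ a cluster by itself.

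We have $|S_2|\le\eta n=O(n\ln n/r)=O(nD/r)$. No edge joins two different clusters outside $S_2$, which proves (i). Two elements $u,u'$ of a cluster are joined by a path with at most $r/2$ edges. Their rows thus differ by at most $r$ on $S_1$. So $\mathrm{Far}(u,u')$ avoids $S_1$, which proves (ii). ∎

For each ordered pair $(P,Q)$ of clusters, we choose a number $\mu(P,Q)$. The *residual* of $(u,w)\in P\times Q$ is $A(u,w)-\mu(P,Q)$. The pair is an *outlier* if its residual has absolute value greater than $2r$.

**Lemma 5.2.** *In polynomial time, the numbers $\mu(P,Q)$ can be chosen so that there are at most $2nD$ outliers.*

*Proof.* Choose $u'\in P$ and $w'\in Q$ independently and uniformly, and put $\mu(P,Q)=A(u',w')$. Compare $A(u,w)$ with $A(u',w)$, and then $A(u',w)$ with $A(u',w')$. Since $A$ is symmetric, $(u,w)$ can be an outlier only if $w\in\mathrm{Far}(u,u')$ or $u'\in\mathrm{Far}(w,w')$. The expected number of outliers in $P\times Q$ is therefore at most

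$$\sum_{u\in P}\mathbb E_{u'}|\mathrm{Far}(u,u')\cap Q|+\sum_{w\in Q}\mathbb E_{w'}|\mathrm{Far}(w,w')\cap P|.$$

Sum over all $(P,Q)$. By Lemma 5.1(ii), each of the two terms contributes at most $nD$. To make the choice deterministic, take in each block the entry that produces the fewest outliers. ∎

**Placing the grid.** For $t\in\{2r+2,\dots,3r+1\}$, call a pair *critical* if its residual is within distance 1 of the grid $t+6r\mathbb Z$. Every such grid is at distance at least 2 from $[-2r,2r]$, so only outliers can be critical. Each outlier is critical for at most three of the $r$ values of $t$. Fix a value with at most $6nD/r$ critical pairs.

Let $S$ consist of $S_1$, $S_2$, and both endpoints of every critical pair. These are the *anchors*. Their number is

$$|S|=O(nD/r)=O\big(n\sqrt{\log n/r}\,\big).$$

**Decision procedure.** Try every injection $\phi:S\to V$ that has distortion at most 1 on $S$. Assign clusters to the elements of $V$ as follows. The element $\phi(s)$ receives the cluster of $s$. Any other element $v$ receives the cluster of some $u\notin S_2$ satisfying

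$$|A(u,s)-B(v,\phi(s))|\le1\quad\text{for all }s\in S_1.\tag{1}$$

If no such $u$ exists, discard $\phi$.

Color the elements of $U$ and $V$ by their clusters. In addition, give $s$ and $\phi(s)$ a color of their own for every $s\in S$. An ordered pair $(u,w)\in P\times Q$, including the case $u=w$, receives the color

$$\left\lfloor\frac{A(u,w)-\mu(P,Q)-t}{6r}\right\rfloor,\tag{2}$$

unless both of its elements are anchors. Pairs of anchors receive a dummy color. Color the pairs of $V$ by the same rule, with $B$ in place of $A$ and $\phi(S)$ in place of $S$. Use Theorem 2.1 to search for an isomorphism between the two colored structures.

**Lemma 5.3.** *Every isomorphism found has distortion at most $6r$. If $d_{\rm bij}(A,B)\le1$, an isomorphism is found for some $\phi$.*

*Proof.* An isomorphism extends $\phi$, so it distorts pairs of anchors by at most 1. For every other pair, it preserves both clusters and the value (2). The two matrix entries then differ by less than $6r$.

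Now let $\pi$ be a bijection of distortion at most 1, and consider $\phi=\pi|_S$. Let $v=\pi(u_0)$ with $u_0\notin S$. Then $u_0$ satisfies (1). Any other $u$ satisfying (1) differs from $u_0$ by at most 2 on $S_1$. By Lemma 5.1(i), $v$ receives the cluster of $u_0$.

A pair whose elements are not both anchors is not critical. Changing its entry by at most 1 therefore does not change (2). Hence $\pi$ is an isomorphism. ∎

There are at most $n^{|S|}$ choices of $\phi$, so we obtain the following.

**Theorem 5.4.** *If $r\ge8\ln n$ is an integer and $d_{\rm bij}(A,B)\le1$, a bijection of distortion at most $6r$ can be found deterministically in time $\exp\big(O(n\log^{3/2}n/\sqrt r)+\log^{O(1)}n\big)$.*

**Putting it together.** We now combine this algorithm with the reduction of Section 4.

**Theorem 5.5.** *Given metric spaces $X,Y$ with at most $n$ points each and a number $g\ge1$, a correspondence whose distortion is at most $g$ times the minimum can be found deterministically in time*

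$$\exp\Big(O\big(n\log^{3/2}n/\sqrt g\,\big)+\log^{O(1)}n\Big).$$

*Proof.* Every correspondence contains the union of the graphs of two maps $X\to Y$ and $Y\to X$, and this union is itself a correspondence. Trying all such pairs of maps takes time $n^{O(n)}$. This proves the theorem when $g\le C\log n$, for any fixed $C$.

Otherwise, we may assume $g\le n^3$. Put $k=\lfloor\sqrt g/6\rfloor$ and $r=k^2$. For a suitable $C$ we have $r\ge8\ln n$.

The minimum distortion $\delta$ is one of the $O(n^4)$ numbers $|d_X(x,x')-d_Y(y,y')|$. Theorem 2.1 handles $\delta=0$. For each positive candidate, scale the spaces so that it becomes 1. Compute $W$ as in Section 4, and try all $n^{O(n/k)}$ maps $\psi:W\to Y$. Apply Theorem 5.4 to $A$ and $B_\psi$ whenever they have the same order, and convert the result as in Theorem 4.3. Return the best correspondence found, measured at the original scale.

For the correct candidate, some $\psi$ satisfies the assumptions of Lemma 4.2. That trial gives distortion at most $(6k^2+30k^2)\delta\le g\delta$. Multiplying the number of trials by the time in Theorem 5.4 gives the stated bound. ∎

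**Metric trees.** A tree is described by $O(n)$ heights, so shifting a single grid already leaves few exceptions.

**Theorem 5.6.** *For every integer $k\ge4$, the interleaving distance between $n$-node merge trees has a $(k+3)$-approximation in time $n^{O(1+n/k)}$. The GH distance between $n$-node metric trees has a $28(k+3)$-approximation in the same time.*

*Proof.* By Theorem 2.2 and scaling, it suffices to give a test that accepts if $d_I(M_1,M_2)\le1$ and accepts only if $d_I(M_1,M_2)\le k+3$.

Regard each edge as containing its lower endpoint but not its upper endpoint. For $t\in\{0,\dots,k-1\}$, define levels $h_i=t+ik$. An edge is *exposed* if one of its endpoints has height in some interval $[h_i-1,h_i+2]$. Choose $t$ so that $O(n/k)$ edges are exposed.

Guess a partition of the exposed edges of $M_1$ and a subset of the exposed edges of $M_2$. There are $n^{O(n/k)}$ guesses. Each guess defines two sequences of sets.

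- Obtain $F_i$ from $M_1(h_i)$ by identifying points that lie on edges in the same part and have the same ancestor at height $h_i+2$.
- Obtain $I_i$ from $M_2(h_i+1)$ by deleting points that lie on chosen edges and have no descendant at height $h_i-1$.

Taking ancestors gives maps $F_i\to F_{i+1}$ and $I_i\to I_{i+1}$. Accept if there are bijections $\iota_i:F_i\to I_i$ commuting with these maps. All but $O(n)$ of the maps are bijections, so this is a tree isomorphism test of polynomial size.

Suppose $\alpha,\beta$ are 1-compatible. Distinct points of $M_1(h_i)$ with the same image under $\alpha$ have the same ancestor at height $h_i+2$. Their edges therefore have upper endpoints in $(h_i,h_i+2]$. A point of $M_2(h_i+1)$ outside the image of $\alpha$ has no descendant at height $h_i-1$. Its edge therefore has its lower endpoint in $(h_i-1,h_i+1]$. In each case the edge is exposed and determines $i$. So for some guess, $F_i$ consists of the fibers of $\alpha$ and $I_i$ is its image. The test accepts that guess.

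Conversely, suppose the test accepts. For $x\in M_1(h)$, take the lowest level $h_i\ge h$, and apply $\iota_i$ to the class of the ancestor of $x$ at that level. Define $\alpha'(x)$ to be the ancestor of the result at height $h+k+3$.

For $y\in M_2(h)$, take the lowest level $h_i\ge h+1$. The ancestor of $y$ at height $h_i+1$ belongs to $I_i$. Its preimage under $\iota_i$ is a class with a common ancestor at height $h_i+2\le h+k+3$. Define $\beta'(y)$ to be the ancestor of this class at height $h+k+3$.

Since the $\iota_i$ commute with taking ancestors, $\alpha'$ and $\beta'$ preserve ancestry, and both compositions send points to ancestors. They are $(k+3)$-compatible. ∎

## 6 A Barrier to NP-Hardness

The instances of Lemma 3.2 admit only bijective correspondences at the relevant scale. We show that such instances are unlikely to give NP-hardness for ratios above $n^{1/2+\varepsilon}$.

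Our protocol follows the graph non-isomorphism protocol [17] and its noisy analogue for lattices [16]. Adding independent noise to all $n^2$ entries would give a gap of about $n$. We instead reveal only about $n^{1+\varepsilon}$ entries. They are selected by reweighting, as in Clarkson's algorithm [12] and the private boosting of Dwork, Rothblum and Vadhan [14].

**Theorem 6.1.** *Fix $0<\varepsilon<1$. For symmetric $n\times n$ matrices, distinguishing $d_{\rm bij}(A_0,A_1)\le1$ from $d_{\rm bij}(A_0,A_1)>n^{1/2+\varepsilon}$ is in coAM. If this problem is NP-hard under many-one reductions, the polynomial hierarchy collapses.*

*Proof.* Assume $n$ is large, and round all entries down to integers. The distance is then at most 1 in the first case and greater than $n^{1/2+\varepsilon}-1$ in the second. Put

$$J=\lceil10/\varepsilon\rceil,\quad s=\lceil n^{1+\varepsilon}\rceil,\quad\lambda=n^{-1/2-2\varepsilon/3},\quad a=\frac{3\ln n}{\lambda},\quad c=\frac{\varepsilon a\ln n}{2}.$$

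Let $\mathcal H$ contain the at most $2\cdot n!$ matrices obtained by permuting the indices of $A_0$ or $A_1$. The verifier secretly chooses a random bit $b$ and a uniformly permuted copy $M$ of $A_b$.

There are $J$ rounds, and round $j$ ends with the prover sending a matrix $H_j$. At the start of round $j$, each position $e\in[n]^2$ has weight

$$w_j(e)=\exp\Big(\frac1a\sum_{i<j}\min\{|H_i(e)-M(e)|,\,c\}\Big).$$

The verifier samples $s$ positions independently, with probabilities proportional to their weights. For each, it sends $e$ and $M(e)+\xi$, where $\xi$ is a fresh random integer with probability proportional to $\exp(-\lambda|\xi|)$. These distributions can be sampled in polynomial time with exponentially small error. After the last round, the verifier accepts if the prover names $b$.

*Far matrices.* With probability $1-o(1)$, all noise terms have absolute value at most $a$. The prover chooses $H_j\in\mathcal H$ within $a$ of all values reported in round $j$; the matrix $M$ is one such choice. Thus $H_j$ is within $2a$ of $M$ at all sampled positions.

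Consider a fixed matrix that differs from $M$ by more than $2a$ on more than an $n^{-\varepsilon/2}$ fraction of the weight. The sample misses these positions with probability at most $\exp(-n^{1+\varepsilon/2})$. By a union bound over $\mathcal H$ and the rounds, with probability $1-o(1)$ no $H_j$ is such a matrix. Each round then multiplies the total weight by at most

$$\exp(2)+n^{-\varepsilon/2}\exp(c/a)<9.$$

The final total weight is at most $9^Jn^2$. A position at which $k$ of the prover's matrices err by at least $c$ has final weight at least $n^{k\varepsilon/2}$. Hence $k\le4/\varepsilon+o(1)<J/2$.

So at every position, $M$ is within $c$ of a strict majority of $H_1,\dots,H_J$. Any two matrices with this property are entrywise within $2c<n^{1/2+\varepsilon}-1$ of each other. The prover finds one in $\mathcal H$, and this determines $b$.

*Close matrices.* Couple the secrets for $b=0$ and $b=1$ so that they differ by at most 1 in every entry. Fix such a pair and any deterministic prover. Given the same history, the probabilities of sampling a position differ by a factor of at most $\exp(2J/a)$. The probabilities of a reported value at that position differ by a factor of at most $\exp(\lambda)$.

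Distributions with likelihood ratios in $[\exp(-\kappa),\exp(\kappa)]$ have relative entropy $O(\kappa^2)$ for $\kappa\le1$. Each sample therefore contributes $O(\lambda^2)$. By the chain rule, the two transcripts have relative entropy $O(Js\lambda^2)=o(1)$. Pinsker's inequality, averaged over the coupling, bounds the acceptance probability by $1/2+o(1)$.

A constant-round interactive proof can be converted to an AM protocol [6, 18]. NP-hardness would thus give $\mathrm{coNP}\subseteq\mathrm{AM}$, which collapses the polynomial hierarchy [8]. ∎

## 7 Conclusion

For general metric spaces, the ratio $n^\theta$ can be achieved in time $2^{n^{1-\theta/2+o(1)}}$. For metric trees, the exponent is $1-\theta$. Under exponential hardness of Ring-LWE, neither exponent can be improved.

Two questions remain. We have not determined the largest ratio that is NP-hard, either for trees or for general spaces. We also do not know whether Theorem 6.1 extends to arbitrary correspondences, since the reduction of Section 4 makes too many guesses to be used inside the protocol.
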